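\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\parskip 6pt
\def\pf{\noindent {\it Proof.} }
\def\qed{\hfill \rule{4pt}{7pt}}
\def\qn{{\rm qn}}
\def\cp{\,\square\,}

\begin{center}
{\Large\bf The Queue Number of Multidimensional Grids}
\vskip 6mm
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent {\bf Abstract.} The queue number of a graph is the least $k$ for which the vertices can be ordered so that the edges split into $k$ nonnesting sets. In 2005, Wood bounded the queue number of a $d$-dimensional grid to within a factor of four, which drops to about two for long sides. We show that it is exactly $d-1$ whenever the reciprocals of the side lengths add up to at most $1$, and that it is at least $d-4d^{3/4}$ whenever all sides have at least three vertices. Both results come from counting steps in the chains of a $01$-filling of a triangular shape. The method also shows that the Boolean lattice of rank $d$ has queue number $d-o(d)$ as a poset. For the hypercube with an unrestricted vertex order we improve the known lower bound, but do not close the gap.

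\noindent {\sc Key words}: queue number, nonnesting, grid, hypercube, $01$-filling of triangular shape.

\noindent {\sc AMS Mathematical Subject Classifications}: 05C62, 05C35, 05C76.

\section{Introduction}

This paper determines the queue number of $d$-dimensional grids, exactly when the sides are long and asymptotically when no side has fewer than three vertices. We begin with the definitions.

Let $G$ be a finite simple graph with linearly ordered vertices. Two edges $uv$ and $u'v'$ are {\em nested} if $u<u'<v'<v$. A {\em queue} is a set of edges no two of which are nested. A {\em $k$-queue layout} of $G$ consists of a vertex order and a partition of the edges into $k$ queues, and the {\em queue number} $\qn(G)$ is the least $k$ for which such a layout exists. It does not increase on passing to a subgraph. These notions are due to Heath, Leighton and Rosenberg \cite{HLR,HR}. For the queue number of a poset, studied by Heath and Pemmaraju \cite{HP}, one lays out the cover graph and requires the order to be a linear extension.

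The {\em Cartesian product} $G_1\cp\cdots\cp G_d$ has vertex set $V(G_1)\times\cdots\times V(G_d)$. Two vertices are adjacent if they differ in exactly one coordinate $i$ and their $i$th coordinates are adjacent in $G_i$. Write $P_l$ for the path with $l$ vertices. A {\em $d$-dimensional grid} is a product $P_{l_1}\cp\cdots\cp P_{l_d}$ with all $l_i\geq 2$. The grid with all $l_i=2$ is the {\em hypercube} $Q_d$.

Heath and Rosenberg \cite{HR} laid out every two-dimensional grid in one queue. Wood \cite{Wood} studied queue layouts of products, and his construction gives $d-1$ queues for a grid of dimension $d\geq 2$. His lower bound rests on the fact that a queue on $N$ vertices has fewer than $2N$ edges. It equals $\frac12(d-\sum_i 1/l_i)$, which always lies between $d/4$ and $d/2$. This leaves the following problem.

\begin{problem}\label{prob}
Determine the queue number of the $d$-dimensional grid.
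\end{problem}

The closest progress that we know of concerns the hypercube. Gregor, \v{S}krekovski and Vuka\v{s}inovi\'c \cite{GSV} proved that, for every $\varepsilon>0$,
$$
\left(\tfrac12-\varepsilon\right)d-O(1/\varepsilon)<\qn(Q_d)\leq d-\lfloor\log_2 d\rfloor .
$$
Their lower bound uses a contraction argument to gain a factor of two over the plain edge count, at the price of an error term of order $\sqrt d$.

We obtain the same factor with an error of at most one, which is enough to give exact values. For short sides the average degree is too small for any such bound to suffice, and we use a second inequality that applies to unbalanced bipartite subgraphs.

\begin{theorem}\label{grid}
Let $d\geq 2$, let $G=P_{l_1}\cp\cdots\cp P_{l_d}$ be a grid, and put $\sigma=\sum_{i=1}^d 1/l_i$.
\begin{itemize}
\item[{\upshape (a)}] We have $\lfloor d-\sigma\rfloor\leq \qn(G)\leq d-1$. In particular, $\qn(G)=d-1$ if $\sigma\leq 1$, and hence if all $l_i\geq d$.
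\item[{\upshape (b)}] If all $l_i\geq 3$, then $\qn(G)\geq d-4d^{3/4}$.
\end{itemize}
\end{theorem}

Part (b) is a special case of a result on arbitrary factors of bounded degree.

\begin{theorem}\label{product}
Let $G=G_1\cp\cdots\cp G_d$, where $G_i$ has maximum degree $m_i$ with $1\leq m_i\leq\delta$. Let $m=m_1+\cdots+m_d$ be the maximum degree of $G$. Then
$$
\qn(G)\geq \frac m2-\sqrt{2\delta}\;m^{3/4}.
$$
If every $G_i$ is a tree and every $m_i$ is even, then also $\qn(G)\leq m/2$.
\end{theorem}

Sides with two vertices behave differently, and we do not settle Problem \ref{prob} for $Q_d$. Theorem \ref{grid}(a) gives $\qn(Q_d)\geq\lfloor d/2\rfloor$, which improves the lower bound of \cite{GSV}. We can also show that $d-o(d)$ queues are needed for a wide class of vertex orders. Write $x^a$ for the vertex of $Q_d$ obtained from $x$ by changing coordinate $a$. Given a vertex order, call the $4$-cycle on $x,x^a,x^b,x^{ab}$ {\em parallel} if
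$$
x<x^a\iff x^b<x^{ab}\qquad\mbox{and}\qquad x<x^b\iff x^a<x^{ab},
$$
and {\em twisted} otherwise.

\begin{theorem}\label{cube}
Suppose that $Q_d$ has a $k$-queue layout in which every edge lies in at most $t$ twisted $4$-cycles. Then
$$
k\geq d-3\sqrt{t+1}\;d^{3/4}.
$$
In particular, for $d\geq2$ the queue number of the Boolean lattice of rank $d$, as a poset, lies between $d-3d^{3/4}$ and $d-1$.
\end{theorem}

The two inequalities are proved in Section 2 in the language of $01$-fillings. Section 3 derives the three theorems from them.

\section{Chains in $01$-fillings of triangular shapes}

Let $G$ be a graph whose vertices are numbered $1,2,\ldots,N$ according to a given order, where $N\geq 2$. The {\em triangular shape} consists of the cells $(i,j)$ with $1\leq i<j\leq N$. We record $G$ as a $01$-filling of this shape by putting a $1$ in the cell $(i,j)$ when $ij$ is an edge. This is the usual way of turning crossings and nestings into chains; see Krattenthaler \cite{Kra}. We identify an edge with its cell and call $i$ and $j$ its {\em left} and {\em right} ends.

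Order the cells by setting $(i,j)\preceq(i',j')$ if $i\leq i'$ and $j\leq j'$. Two cells are incomparable exactly when the corresponding edges are nested. Thus a queue is the same thing as a chain of $1$'s, and a $k$-queue layout is a partition of the $1$'s into $k$ chains.

A {\em step} of a chain is a pair of consecutive cells in it. A step is {\em straight} if its two cells have the same left end or the same right end. We call this common vertex the {\em centre} of the step, and the pair formed by the other two ends its {\em base}.

\begin{lemma}\label{base}
Let the $1$'s of a filling be partitioned into chains. Taken over all the chains, the number of straight steps with base $\{u,v\}$ is at most the number of common neighbours of $u$ and $v$.
\end{lemma}
\pf The centre $w$ of such a step is a common neighbour of $u$ and $v$, and the step consists of the edges $wu$ and $wv$. Each edge belongs to only one chain, so $w$ determines the step. \qed

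The sum $i+j$ increases strictly along a chain. This is the midpoint argument behind the standard bound on the number of edges in a queue layout \cite{DW}. Our first inequality adds the observation that an increase by exactly one requires a straight step.

\begin{theorem}\label{density}
Let $G$ have $N\geq2$ vertices and $M$ edges, and suppose that any two vertices have at most $\lambda$ common neighbours. If $G$ has a $k$-queue layout, then
$$
M\leq \left(k+\frac\lambda2\right)(N-1).
$$
\end{theorem}
\pf Call a step a {\em unit step} if it increases $i+j$ by exactly $1$. Consider a chain with $c\geq 1$ cells and $u$ unit steps. Every cell satisfies $3\leq i+j\leq 2N-1$, and each of the other $c-1-u$ steps increases $i+j$ by at least $2$. Hence $2(c-1)-u\leq 2N-4$, that is,
\begin{equation}\label{onechain}
c\leq N-1+\frac u2 .
\end{equation}
This also holds for an empty chain.

A unit step is straight, and its base is one of the $N-1$ pairs $\{p,p+1\}$. By Lemma \ref{base}, the $k$ chains together have at most $\lambda(N-1)$ unit steps. Summing \eqref{onechain} over the chains gives the result. \qed

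For example, number the vertices of $P_3\cp P_3$ in the order
$$
00,\ 01,\ 10,\ 02,\ 11,\ 20,\ 12,\ 21,\ 22 .
$$
The twelve edges form the single chain
$$
(1,2),(1,3),(2,4),(2,5),(3,5),(3,6),(4,7),(5,7),(5,8),(6,8),(7,9),(8,9).
$$
It has eight unit steps, two for each of the bases $\{2,3\}$, $\{4,5\}$, $\{5,6\}$ and $\{7,8\}$. So equality holds in \eqref{onechain}.

The second inequality concerns two vertex sets of very different sizes. For disjoint sets $A$ and $B$ of vertices, let $e^+(A,B)$ be the number of edges with left end in $A$ and right end in $B$. Let $e^-(A,B)$ be the number of edges with right end in $A$ and left end in $B$.

\begin{theorem}\label{unbalanced}
Let $A$ and $B$ be disjoint vertex sets in a graph with a $k$-queue layout. Suppose that any two vertices of $B$ have at most one common neighbour in $A$. Then each of $e^+(A,B)$ and $e^-(A,B)$ is at most
$$
k|A|+\sqrt{2k}\,|B| .
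$$
\end{theorem}
\pf Reversing the vertex order preserves queues and exchanges $e^+$ with $e^-$, so it is enough to treat $e^+$. We may assume that $B$ is nonempty. Delete all edges that are not counted by $e^+(A,B)$. What remains of each queue is still a chain, and all steps below refer to these chains.

Call a step {\em stationary} if its two cells have the same left end, and let $h$ be the total number of stationary steps. The left ends increase weakly along a chain. So the number of cells in a chain equals the number of its distinct left ends plus the number of its stationary steps. It follows that
\begin{equation}\label{cells}
e^+(A,B)\leq k|A|+h .
\end{equation}

List the vertices of $B$ in increasing order as $b_1,\ldots,b_{|B|}$. A stationary step has its centre in $A$ and a base $\{b_p,b_{p+g}\}$ with $g\geq 1$. We call $g$ its {\em gap}. The right ends also increase weakly along a chain, so the gaps in one chain add up to less than $|B|$. Hence all $h$ gaps add up to at most $k|B|$.

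On the other hand, Lemma \ref{base} shows that each pair in $B$ is the base of at most one stationary step. Therefore at most $g|B|$ stationary steps have gap at most $g$, and the $s$th smallest gap is at least $s/|B|$. Adding over $s=1,\ldots,h$, we obtain
$$
\frac{h(h+1)}{2|B|}\leq k|B| .
$$
Thus $h\leq\sqrt{2k}\,|B|$, and the theorem follows from \eqref{cells}. \qed

\section{Proofs of the main results}

We first treat grids with long sides. The upper bound is the layout of \cite{HR,Wood}, which we recall because it is needed again for the Boolean lattice.

\begin{lemma}\label{upper}
For $d\geq 2$, every $d$-dimensional grid has a $(d-1)$-queue layout whose vertex order extends the coordinatewise partial order.
\end{lemma}
\pf Regard the vertices as integer vectors, and let $e_1,\ldots,e_d$ be the unit vectors. Order the vertices lexicographically by the key
$$
(x_d,\ x_{d-1},\ \ldots,\ x_3,\ x_1+x_2,\ x_1).
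$$
The key determines $x$, and $x<x+e_i$ for all $i$.

If $x<y$, then $x+e_i<y+e_i$. So for each $i\geq 3$ the edges in direction $i$ form a queue.

It remains to put the edges in directions $1$ and $2$ into one queue. Let $x<y$ and $e,e'\in\{e_1,e_2\}$. We must show that $x+e\leq y+e'$. Adding $e$ and adding $e'$ have the same effect on the first $d-1$ entries of the key. So the claim holds if the keys of $x$ and $y$ differ in one of these entries. Otherwise $x_1<y_1$, and the claim follows from
$$
(x+e)_1\leq x_1+1\leq y_1\leq (y+e')_1 .
$$
This gives $d-1$ queues in all. \qed

\noindent{\it Proof of Theorem \ref{grid}{\rm (a)}.} Let $N=l_1l_2\cdots l_d$. The grid has $N(1-1/l_i)$ edges in direction $i$, and hence $N(d-\sigma)$ edges in all. Two distinct vertices with a common neighbour differ either by $\pm2e_i$ or by $\pm e_i\pm e_j$ with $i\neq j$. They have one common neighbour in the first case and two in the second.

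Theorem \ref{density} with $\lambda=2$ and $k=\qn(G)$ now gives
$$
N(d-\sigma)\leq (k+1)(N-1)<(k+1)N .
$$
Since $k$ is an integer, $k\geq\lfloor d-\sigma\rfloor$. If $\sigma\leq 1$, this floor equals $d-1$. The upper bound is Lemma \ref{upper}. \qed

The same computation applies to a product of $d$ cycles, which has $dN$ edges and again satisfies the hypothesis with $\lambda=2$. It shows that every $d$-dimensional toroidal grid has queue number at least $d$. For $d\geq2$, an upper bound of $2d-2$ is due to Pai, Chang, Wang and Wu \cite{PCWW}.

For short sides we use two consecutive levels in a product of stars. Let
$$
S=K_{1,m_1}\cp\cdots\cp K_{1,m_d},
$$
and choose a root of degree $m_i$ in the $i$th star. Let $A_j$ be the set of vertices of $S$ with exactly $j$ coordinates different from the root.

\begin{lemma}\label{levels}
Let $1\leq m_i\leq\delta$ for all $i$, let $m=m_1+\cdots+m_d$, and let $0\leq j<d$.
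\begin{itemize}
\item[{\upshape (i)}] Every vertex of $A_j$ has at least $m-j\delta$ neighbours in $A_{j+1}$.
\item[{\upshape (ii)}] Every vertex of $A_{j+1}$ has exactly $j+1$ neighbours in $A_j$.
\item[{\upshape (iii)}] Two vertices of $A_{j+1}$ have at most one common neighbour in $A_j$.
\end{itemize}
\end{lemma}
\pf If the $i$th coordinate of a vertex of $A_j$ is the root, it can be changed in $m_i$ ways. Only $j$ coordinates are not roots, which gives (i). The neighbours in (ii) arise by returning one of the $j+1$ nonroot coordinates to the root.

For (iii), let $x\in A_j$ be adjacent to distinct vertices $y,y'\in A_{j+1}$. Each of $y$ and $y'$ comes from $x$ by changing one root coordinate. Hence $x$ has the root in every coordinate where $y$ and $y'$ differ, and it agrees with them in all other coordinates. So $y$ and $y'$ determine $x$. \qed

\noindent{\it Proof of Theorem \ref{product}.} The graph $G$ contains $S$. Let $k=\qn(G)$, and restrict a $k$-queue layout of $G$ to $S$. Put
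$$
j=\left\lfloor \sqrt{2/\delta}\;m^{3/4}\right\rfloor .
$$
The lower bound is trivial if $2k\geq m$. It is also trivial if $j\delta\geq m$, because then $\sqrt{2\delta}\,m^{3/4}\geq m$. So assume that $2k<m$ and $j\delta<m$. Since $m\leq d\delta$, we have $j<d$.

Let $E>0$ be the number of edges of $S$ between $A_j$ and $A_{j+1}$. By Lemma \ref{levels}(i) and (ii),
$$
|A_j|\leq\frac{E}{m-j\delta}\qquad\mbox{and}\qquad |A_{j+1}|=\frac{E}{j+1}.
$$
Each of these edges is counted by $e^+(A_j,A_{j+1})$ or by $e^-(A_j,A_{j+1})$. Lemma \ref{levels}(iii) allows us to apply Theorem \ref{unbalanced}, which gives
$$
E\leq 2k|A_j|+2\sqrt{2k}\,|A_{j+1}|\leq E\left(\frac{2k}{m-j\delta}+\frac{2\sqrt m}{j+1}\right).
$$
Multiplying by $(m-j\delta)/E$ and using the choice of $j$, we find that
$$
2k\geq m-j\delta-\frac{2m^{3/2}}{j+1}\geq m-2\sqrt{2\delta}\;m^{3/4}.
$$
This is the required lower bound.

Now suppose that each $G_i$ is a tree and each $m_i$ is even. Then $G_i$ is a subgraph of the infinite $m_i$-regular tree, which is the Cayley graph of the free group of rank $m_i/2$. Hence $G$ is a subgraph of the Cayley graph of the direct product $\Gamma$ of these groups, with respect to $m/2$ generators.

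Every free group has a total order that is invariant under multiplication on both sides \cite{CR}. The lexicographic order then has the same property on $\Gamma$. Replacing generators by their inverses if necessary, we may assume that every generator $g$ satisfies $g>1$. Then $w<wg$ for all $w$, and $w<w'$ implies $wg<w'g$. So the edges $\{w,wg\}$ form a queue for each $g$, and $\qn(G)\leq m/2$. \qed

\noindent{\it Proof of Theorem \ref{grid}{\rm (b)}.} Apply Theorem \ref{product} with $\delta=2$ and $m=2d$. It gives $\qn(G)\geq d-2^{7/4}d^{3/4}\geq d-4d^{3/4}$. \qed

In the proof of Theorem \ref{product}, we had to allow for half of the edges at a vertex of $A_j$ going to the left and half to the right. For the hypercube this loses a factor of two. The loss disappears when there are few twisted $4$-cycles, since almost all these edges then go the same way.

\noindent{\it Proof of Theorem \ref{cube}.} Identify the vertices of $Q_d$ with the subsets of $\{1,\ldots,d\}$. After applying an automorphism, we may assume that the first vertex of the layout is $\emptyset$. The hypercube is the product of $d$ copies of $K_{1,1}$, and we take $A_j$ to be the family of $j$-element subsets.

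Call an element $a\notin x$ {\em bad} for $x$ if $x\cup\{a\}$ precedes $x$. We claim that a set $x\in A_j$ has at most $jt$ bad elements. This is clear for $j=0$. For $j\geq 1$, write $x=y\cup\{b\}$ with $y\in A_{j-1}$. If $a$ is bad for $x$ but not for $y$, then the $4$-cycle on $y$, $y\cup\{a\}$, $x$ and $x\cup\{a\}$ is twisted. Different elements $a$ give different $4$-cycles through the edge $yx$. So there are at most $t$ such elements, and the claim follows by induction.

Put $j=\lfloor d^{3/4}/\sqrt{t+1}\rfloor$. As before, the desired bound is trivial unless $k<d$ and $j(t+1)<d$, so we assume both. By the claim,
$$
e^+(A_j,A_{j+1})\geq (d-j-jt)|A_j| .
$$
Moreover, $|A_{j+1}|=|A_j|(d-j)/(j+1)$. Lemma \ref{levels}(iii) and Theorem \ref{unbalanced} therefore give
$$
d-j(t+1)\leq k+\frac{\sqrt{2k}\,(d-j)}{j+1}\leq k+\frac{\sqrt2\,d^{3/2}}{j+1}.
$$
By the choice of $j$,
$$
k\geq d-(1+\sqrt2)\sqrt{t+1}\;d^{3/4}\geq d-3\sqrt{t+1}\;d^{3/4}.
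$$

In a linear extension of the Boolean lattice every $4$-cycle is parallel, so the bound applies with $t=0$. The upper bound $d-1$ follows from Lemma \ref{upper}. \qed

Theorem \ref{cube} shows that, for fixed $\varepsilon>0$ and large $d$, a layout of $Q_d$ with at most $(1-\varepsilon)d$ queues would have an edge lying in $\Omega(\varepsilon^2\sqrt d)$ twisted $4$-cycles. We do not know whether such layouts exist.

\end{document}
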